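\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\title{Deterministic construction of non-two-colorable $k$-graphs with $k^{O(1)}2^k$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\epsi}{\varepsilon}
\newcommand{\expt}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\sg}{\sigma}

\begin{document}

\begin{abstract}
A classical probabilistic argument of Erd\H{o}s yields $k$-graphs with $O(k^2\,2^k)$ edges and no proper two coloring.
The best efficient deterministic construction so far, due to Kozik, has $2^{k+\Theta((k\log k)^{1/2})}$ edges.
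We construct such $k$-graphs with $k^{O(1)}2^k$ edges, deterministically and in time $k^{O(1)}2^k$.
Both bounds are optimal up to a factor polynomial in $k$.
A simpler variant, given by explicit formulas over finite fields, has $2^{k+O(\log^2 k)}$ edges.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s \cite{Erd1964} showed in 1964 that $O(k^2\,2^k)$ random edges on about $k^2/2$ vertices are likely to form a $k$-graph\footnote{A hypergraph in which every edge has exactly $k$ vertices.} with no proper two coloring.
No asymptotically smaller examples are known (see \cite{RynKozik} for a recent account).
On the other hand, Radhakrishnan and Srinivasan \cite{RS} proved that every example has $\Omega((k/\log k)^{1/2}\,2^k)$ edges.

The direct derandomization of the argument of Erd\H{o}s keeps track of all colorings and therefore takes time $2^{\Theta(k^2)}$.
Deterministic constructions that run in time polynomial in the size of the hypergraph have needed many more edges.
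Gebauer \cite{Gebauer13} obtained $2^{k+\Theta(k^{2/3})}$, and Kozik \cite{Kozik21} improved that to $2^{k+\Theta((k\log k)^{1/2})}$, which is the best bound we are aware of.
The slightly weaker bound $2^{k+O(k^{1/2}\log k)}$ follows also from the Tur\'an systems of Ahle \cite{Ahle}.
We bring the number of edges down to $2^{k+O(\log k)}$.
By the lower bound quoted above, the second term of the exponent is now of the right order.

\begin{theorem}
\label{thm:main}
For every $\gamma\in(0,1)$ there exist a constant $c$ and a deterministic algorithm that, given $k$, lists the edges of a $k$-graph which is not two colorable and has $O(k^6)$ vertices and $O(k^c\,2^k)$ edges.
After a preprocessing that takes time $2^{O(k^\gamma)}$, every edge is computed from its position on the list in time $k^{O(1)}$.
In particular, the total running time is $k^{O(1)}2^k$.
\end{theorem}

We do not optimize $c$, and our value is far larger than the exponent $2$ of the random construction.
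The preprocessing is an exhaustive search for small auxiliary objects.
The constructions of Gebauer and Kozik need no such search, and we improve on them under that restriction as well.

\begin{theorem}
\label{thm:explicit}
For every $k$ there is a list of $2^{k+O(\log^2 k)}$ edges on $O(k^6)$ vertices that forms a $k$-graph which is not two colorable, and such that every edge is computed deterministically from $k$ and its position on the list in time $k^{O(1)}$.
\end{theorem}

The proofs are self-contained, but they build on several known ideas.
Combining rows along a tree, one level at a time, comes from \cite{Kozik21}.
Using a single hash function for all the nodes of a level is the idea behind Nisan's generator \cite{Nisan}.
Hashing a problem down to a size that admits exhaustive search is the method of Naor, Schulman and Srinivasan \cite{NSS}, applied to Tur\'an systems in \cite{Ahle}.
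Finally, we shrink the sides of combinatorial rectangles with a technique of Gopalan, Meka, Reingold, Trevisan and Vadhan \cite{GMRTV}, developed further by Gopalan and Yehudayoff \cite{GY}.

\bigskip

All logarithms are to base $2$.
The colors are \emph{red} and \emph{blue}, and a coloring is \emph{proper} when every edge contains both.
A set is red if all its vertices are red, so the empty set is always red.
Lists of edges may contain repetitions.
We assume that $k$ is sufficiently large; for the remaining values one can take the complete $k$-graph on $2k-1$ vertices.

\section{Constructions of Gebauer and Kozik}

We first explain where the earlier constructions lose.
Nothing in this section is needed in the proofs.

Both constructions work with $t$ rows of vertices, of length $s=\Theta((k/t)\,2^t)$, in each of which at least half of the vertices are red.
The rows are shifted cyclically so that $k/t$ columns become red.
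Gebauer tries all $s^t$ sequences of shifts.
Kozik, using the hitting sets of Linial, Luby, Saks and Zuckerman \cite{llsz}, shows that $2^{O(t\log t)}$ sequences suffice.
In both cases every set of $k/t$ columns is then turned into an edge, which gives
\[
    \binom{s}{k/t} = 2^{k+\Theta(k/t)}
\]
edges for each sequence.
Thus a constant factor is wasted on every column of an edge, and at least a constant factor on every row.
No choice of $t$ makes the total loss smaller than $2^{\Omega(k^{1/2})}$.

We take $k$ rows, so that an edge is a single column.
The rows are joined in groups, in a number of rounds.
Every join produces polynomially more red entries than we need.
If that excess were kept, it would be raised to a power in the next round.
We therefore discard it after every round, using one hash function for all the groups.
As a result we pay a polynomial factor per round, regardless of the number of rows.
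Joining in pairs takes $\lceil\log k\rceil$ rounds and leads to Theorem \ref{thm:explicit}.
For Theorem \ref{thm:main} we show how to join $k^{\Omega(1)}$ rows at once.

\section{Basic construction}
\label{sec:basic}

For the rest of the paper we put
\[
    \epsi=\frac{1}{16k},\qquad
    \ell=\lceil\log(4k/\epsi^2)\rceil=\lceil\log(1024\,k^3)\rceil,\qquad
    s=2^{\ell+1}.
\]
We identify $\bits{n}$ with the field $\F_{2^n}$, and tuples of binary strings with their concatenations.
An irreducible polynomial defining the field can be found in time $2^{O(n)}$, which is polynomial in $k$ when $n=O(\log k)$.
For a binary string $z$ and an element $w$ of such a field, let $z(w)$ be the sum of $w^j$ over all positions $j\geq 1$ at which $z$ has a one.
If $z\neq z'$ have the same length, then $z(w)-z'(w)$ is a nonconstant polynomial in $w$, whose degree does not exceed that length.

The vertex set is $V=\F_s\times\F_s$.
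A \emph{row} of \emph{weight} $b$ and \emph{surplus} $\lambda$ is a sequence of $b$-element subsets of $V$, called \emph{cells}, indexed by $\bits{b+\lambda}$.
Cells of one row may overlap or coincide, and they are counted with multiplicity.
Rows are \emph{disjoint} if no vertex occurs in two of them.
For a fixed coloring, a row of surplus $\lambda$ is \emph{$\eta$-good} if it has at least $(1-\eta)2^\lambda$ red cells.
Note that $2^\lambda$ is the expected number of red cells in a uniformly random coloring.

\subsection{Preliminary choice of rows}

Fix distinct $a_1,\ldots,a_k\in\F_s$.
For $u,v\in\F_s$ and $i\in[k]$, let $R_i(u,v)$ be the row whose cell with index $x\in\F_s$ is the singleton
\[
    \{(x,\;ux+v+a_i)\}.
\]
The rows $R_1(u,v),\ldots,R_k(u,v)$ have weight $1$ and surplus $\ell$.
They lie on distinct parallel lines, so they are disjoint.

\begin{proposition}
\label{prop:rows}
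If at least half of $V$ is red, then for some $u,v$ all the rows $R_i(u,v)$ are $\epsi$-good.
\end{proposition}
\begin{proof}
For uniformly random $u,v$ and fixed $i$, the values $ux+v+a_i$ for $x\in\F_s$ are uniform and pairwise independent.
Hence the number of red cells of $R_i(u,v)$ has mean at least $s/2=2^\ell$ and variance at most $s/4$.
By Chebyshev's inequality the row fails to be $\epsi$-good with probability at most $1/(\epsi^2s)\leq 1/(8k)$.
The union bound over $i$ completes the proof.
\end{proof}

\subsection{Joining rows}

Let $b_1,\ldots,b_r$ be nonnegative integers with sum $b\leq k$, and let $L>\ell$ be an integer.
A map
\[
    \Phi:\bits{b+L}\to\bits{b_1+\ell}\times\ldots\times\bits{b_r+\ell}
\]
is an \emph{$r$-join of surplus $L$} for these weights if, for every $\alpha\in[1/2,1]$ and all sets $A_i\subset\bits{b_i+\ell}$ of size at least $\alpha2^\ell$,
\begin{equation}
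\label{eq:join}
    |\Phi^{-1}(A_1\times\ldots\times A_r)|\geq(\alpha^r-\epsi)\,2^L.
\end{equation}
For example, the identity map is a $2$-join of surplus $2\ell$.

A join turns $r$ disjoint rows of surplus $\ell$ and weights $b_1,\ldots,b_r$ into one row of surplus $L$ and weight $b$.
Its cell with index $x$ is the union of the $r$ cells whose indices are the coordinates of $\Phi(x)$.
Suppose that the given rows are $\eta$-good for some $\eta\in[0,1/2]$.
Since $(1-\eta)^r\geq1-r\eta$, inequality \eqref{eq:join} shows that the joined row is $(r\eta+\epsi)$-good.

\subsection{Thinning rows}

The next operation brings the surplus back to $\ell$.
Consider a row of weight $b\leq k$ and surplus $L$.
Write its indices as $(z,y)$, with $z\in\bits{b+\ell}$ and $y\in\bits{L-\ell}$.
A \emph{seed} is a triple $\sg=(w_0,w_1,w_2)$ of elements of $\F_{2^{2L}}$.
Let $\varphi_\sg(z)$ consist of the first $L-\ell$ bits of
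\[
    w_1\cdot z(w_0)+w_2.
\]
\emph{Thinning with $\sg$} produces the row of weight $b$ and surplus $\ell$ whose cell with index $z$ is the old cell with index $(z,\varphi_\sg(z))$.
There are $2^{6L}$ seeds, and the set of seeds does not depend on $b$.

\begin{proposition}
\label{prop:thin}
Let $\eta\in[0,1]$.
If an $\eta$-good row is thinned with a uniformly random seed, then the result is $(\eta+\epsi)$-good with probability at least $1-1/(2k)$.
\end{proposition}
\begin{proof}
Choose a set $A$ of indices of red cells with $(1-\eta)2^L\leq|A|\leq2^L$.
Say that $(z,y)$ \emph{survives} if $y=\varphi_\sg(z)$, and let $X$ count the surviving elements of $A$.
Every index survives with probability $p=2^{\ell-L}$, so $\expt(X)\geq(1-\eta)2^\ell$.

Consider distinct indices $(z,y)$ and $(z',y')$.
If $z=z'$, they cannot both survive.
Otherwise $z(w_0)=z'(w_0)$ holds with probability at most $(k+\ell)2^{-2L}\leq2^{-L}$.
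Conditioned on any such $w_0$, both indices survive with probability at most $p$.
Conditioned on any other $w_0$, the values $\varphi_\sg(z)$ and $\varphi_\sg(z')$ are uniform and independent.
Altogether, both indices survive with probability at most $p^2+p\,2^{-L}$.
Therefore
\[
    \var(X)\leq p\,|A|+p\,2^{-L}|A|^2\leq2^{\ell+1}.
\]
By Chebyshev's inequality, $X<\expt(X)-\epsi2^\ell$ has probability at most $2/(\epsi^22^\ell)\leq1/(2k)$.
\end{proof}

\subsection{Main construction}
\label{sec:main}

Let $r\geq2$ and $h$ be integers with $k\leq r^h\leq2k$.
Suppose that for every sequence of $r$ weights with sum at most $k$ we have an $r$-join of surplus $L$.

Given $u,v\in\F_s$ and seeds $\sg_1,\ldots,\sg_h$, we start with the rows $R_1(u,v),\ldots,R_k(u,v)$, followed by $r^h-k$ rows of weight $0$ and surplus $\ell$.
The cells of the added rows are empty, so these rows are $0$-good in every coloring.
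Then we perform $h$ rounds.
In round $j$ we split the current rows into consecutive groups of $r$, join every group, and thin all the resulting rows with the same seed $\sg_j$.
The rows stay disjoint and their weights always add up to $k$.
In the end we have a single row $R(u,v,\sg_1,\ldots,\sg_h)$ of weight $k$ and surplus $\ell$.
The $k$-graph $H$ is defined as follows.

\medskip
{\ttfamily
\noindent For all choices of
\begin{enumerate}
    \item elements $u,v\in\F_s$,
    \item and seeds $\sg_1,\ldots,\sg_h$,
\end{enumerate}
make every cell of $R(u,v,\sg_1,\ldots,\sg_h)$ an edge of $H$.\par
}
\medskip

\begin{proposition}
\label{prop:notColorable}
The $k$-graph $H$ is not two colorable.
\end{proposition}
\begin{proof}
Fix a coloring.
By symmetry we may assume that at least half of $V$ is red.
For $0\leq j\leq h$ put
\[
    \eta_j=2\epsi\,(1+r+\ldots+r^j)\leq4\epsi\,r^h\leq1/2.
\]
By Proposition \ref{prop:rows} we can choose $u,v$ so that all the initial rows are $\eta_0$-good.
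Suppose that $\sg_1,\ldots,\sg_{j-1}$ have been chosen so that all the rows entering round $j$ are $\eta_{j-1}$-good.
Joining gives $r^{h-j}\leq k$ rows, each of them $(r\eta_{j-1}+\epsi)$-good.
We have $r\eta_{j-1}+2\epsi=\eta_j$.
Hence, by Proposition \ref{prop:thin} and the union bound, there is a seed $\sg_j$ for which all the thinned rows are $\eta_j$-good.
After $h$ rounds we obtain a row with at least $2^{\ell-1}$ red cells, and each of them is a monochromatic edge of $H$.
\end{proof}

\subsection{Counting}
\label{sec:counting}

An edge is specified by $u$, $v$, the seeds, and an index in the last row.
The number of edges is thus at most
\begin{equation}
\label{eq:count}
    s^2\cdot2^{6hL}\cdot2^{k+\ell}=2^{k+3\ell+2+6hL}.
\end{equation}
To compute the edge from these data we go through the rounds backwards.
An index in a thinned row determines, by one evaluation of $\varphi_\sg$ and one of a join, the indices in the $r$ rows from which that row was made.
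Fewer than $2k$ such steps lead to the $k$ vertices of the edge.

Take $r=2$, $h=\lceil\log k\rceil$ and the identity joins, for which $L=2\ell$.
Then \eqref{eq:count} is $2^{k+O(\log^2k)}$, all the fields have size $k^{O(1)}$, and $|V|=s^2=O(k^6)$.
This proves Theorem \ref{thm:explicit}.

\section{Improved construction}

Only the joins are going to change.
We fix a constant integer $h\geq5$ and put $r=\lceil k^{1/h}\rceil$.
For large $k$ we have $k\leq r^h\leq2k$, as required.
In view of \eqref{eq:count}, we need $r$-joins of surplus $O(\ell)$, whereas the identity has surplus $r\ell$.
We use the following additional parameters:
\[
    \kappa=\lceil2\log r\rceil,\qquad q=2^\kappa,\qquad d=4h,\qquad D=8rq\ell.
\]
Note that $r^2\leq q<2r^2$, that $D=O(k^{3/h}\log k)$, and that $r^{d/2}\geq k^2$.
Consequently, for large $k$,
\begin{equation}
\label{eq:large}
    D\leq k,\qquad \lceil\log r\rceil+\kappa\leq\ell,\qquad 8\left(32d^2/r\right)^{d/2}\leq\epsi/3.
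\end{equation}
Fix weights $b_1,\ldots,b_r$ with sum $b\leq k$, and put
\[
    m_i=\min(b_i,3\ell),\qquad m=m_1+\ldots+m_r.
\]

\subsection{Limited independence}

Let $a,a',t$ be positive integers and $n=\max(a,a')$.
A polynomial over $\F_{2^n}$ defines a map from $\bits{a}$ to $\bits{a'}$: we pad the argument with zeros, evaluate the polynomial, and keep the first $a'$ bits.
Let $\pp(a,a',t)$ be the set of the $2^{tn}$ polynomials of degree less than $t$, regarded as such maps.
By interpolation, the values of a uniformly random member of $\pp(a,a',t)$ are uniform and $t$-wise independent.

We need two inequalities.
The first is a crude form of a standard moment bound (cf.\ \cite{BR}).
The second is a variant of the estimates for symmetric polynomials from \cite{GMRTV,GY}.
Their proofs are given in Appendices \ref{app:moment} and \ref{app:product}.

\begin{lemma}
\label{lem:moment}
Let $t\geq2$ be even and $\nu\geq1$.
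If $X$ is a sum of $t$-wise independent indicator variables and $\expt(X)\leq\nu$, then
\[
    \expt\big((X-\expt(X))^t\big)\leq(t^2\nu)^{t/2}.
\]
\end{lemma}

\begin{lemma}
\label{lem:product}
Let $t\geq2$ be even, $y\in\mathbb{R}^r$ and $W=(\sum_iy_i)^2+\sum_iy_i^2$.
Let $S_j$ denote the $j$-th elementary symmetric polynomial, with $S_0=1$ and $S_j=0$ for $j>r$.
Then
\[
    \ind{W\leq1/4}\cdot\prod_{i=1}^r(1+y_i)\;\geq\;\sum_{j=0}^{t-1}S_j(y)-2^{t+3}\,W^{t/2}.
\]
\end{lemma}

\subsection{Small rectangles}

Condition \eqref{eq:join} concerns too many rectangles to be checked one by one.
We begin with a much smaller family.
A rectangle $C=C_1\times\ldots\times C_r$, with $C_i\subset\bits{m_i+\kappa}$, is \emph{small} if $|C|\leq2q^r$ and $|C_i|\leq2q$ for every $i$.

\begin{proposition}
\label{prop:search}
In time $2^{O(k^{4/h}\log^2k)}$ one can deterministically find $g\in\pp(m+2\ell,\,m+r\kappa,\,D)$ such that, for every small rectangle $C$,
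\[
    |g^{-1}(C)|\geq\left(\frac{|C|}{q^r}-\frac{\epsi}{3}\right)2^{2\ell}.
\]
\end{proposition}
\begin{proof}
Since $\kappa<\ell$, each side of a small rectangle can be chosen in at most $(2^{3\ell+\kappa}+1)^{2q}<2^{8q\ell}$ ways.
So there are fewer than $2^D$ small rectangles.

Fix one of them and choose $g$ uniformly at random.
Then $|g^{-1}(C)|$ is a sum of $D$-wise independent indicators, with mean
\[
    2^{m+2\ell}\cdot\frac{|C|}{2^mq^r}=\frac{|C|}{q^r}\,2^{2\ell}\leq2^{2\ell+1}.
\]
By Lemma \ref{lem:moment} and Markov's inequality, it deviates from the mean by more than $(\epsi/3)2^{2\ell}$ with probability at most
\[
    \left(\frac{18D^2}{\epsi^2\,2^{2\ell}}\right)^{D/2}\leq2^{-D},
\]
where we used $D\leq k$ and $\epsi^22^{2\ell}\geq4096\,k^4$.
Hence some $g$ works for all small rectangles.

Both $m+2\ell$ and $m+r\kappa$ are at most $4r\ell$.
We can therefore construct the field, and test every candidate on every small rectangle and every argument, in time $2^{O(r\ell D)}=2^{O(k^{4/h}\log^2k)}$.
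\end{proof}

\subsection{Shrinking the sides}

Assume for a moment that no weight exceeds $3\ell$, so that $m_i=b_i$.
Then a join has to handle rectangles whose sides are subsets of $\bits{m_i+\ell}$ with about $2^\ell$ elements.
We reduce them to small rectangles by sampling about $q$ elements from every side.
The definitions and statements below refer only to the numbers $m_i$, and are valid for arbitrary weights.

Let $f\in\pp(4\ell,\,\ell-\kappa,\,d)$; it is described by $4d\ell$ bits.
For $i\in[r]$ and $x\in\bits{m_i+\kappa}$, encode the pair $(i,x)$ by writing $i-1$ on $\lceil\log r\rceil$ bits, followed by $x$ and then by zeros.
By \eqref{eq:large} this fits in $4\ell$ bits, and distinct pairs get distinct codes.
Let $f_i(x)$ be the value of $f$ on the code of $(i,x)$.

\begin{proposition}
\label{prop:shrink}
Let $\alpha\in[1/2,1]$ and let $B_i\subset\bits{m_i+\ell}$, for $i\in[r]$, be sets of size exactly $\alpha2^\ell$.
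Define $C(f)=C_1\times\ldots\times C_r$ by
\[
    C_i=\{x\in\bits{m_i+\kappa}:(x,f_i(x))\in B_i\}.
\]
Then, for uniformly random $f$,
\[
    \expt\left(\ind{C(f)\text{ is small}}\cdot\frac{|C(f)|}{q^r}\right)\geq\alpha^r-\frac{\epsi}{3}.
\]
\end{proposition}
\begin{proof}
The indicators $Z_{i,x}$ of the events $x\in C_i$, taken over all pairs $(i,x)$, are $d$-wise independent.
We have $\expt(|C_i|)=|B_i|\,2^{\kappa-\ell}=\alpha q$.
Put
\[
    Y_i=\frac{|C_i|}{\alpha q}-1=\frac{1}{\alpha q}\sum_x\big(Z_{i,x}-\expt(Z_{i,x})\big),
    \qquad
    W=\Big(\sum_iY_i\Big)^2+\sum_iY_i^2.
\]
Then $|C(f)|/q^r=\alpha^r\prod_i(1+Y_i)$.
If $W\leq1/4$, then every $Y_i$ is at most $1/2$ and $\prod_i(1+Y_i)\leq\exp(\sum_iY_i)\leq\eul^{1/2}<2$.
Hence in that case $C(f)$ is small.

For $1\leq j<d$, the variable $S_j(Y_1,\ldots,Y_r)$ is a linear combination of products of $j$ distinct variables $Z_{i,x}-\expt(Z_{i,x})$, so its mean is zero.
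Write $\|X\|_t=\expt(|X|^t)^{1/t}$.
Lemma \ref{lem:moment}, applied to $|C_i|$ with $\nu=q$ and to $\sum_i|C_i|$ with $\nu=rq$, gives
\[
    \|Y_i\|_d^2\leq\frac{d^2q}{(\alpha q)^2}\leq\frac{4d^2}{q},
    \qquad
    \Big\|\sum_iY_i\Big\|_d^2\leq\frac{4d^2r}{q}.
\]
By Minkowski's inequality, $\|W\|_{d/2}\leq8d^2r/q\leq8d^2/r$.
Taking expectations in Lemma \ref{lem:product} with $t=d$, and using \eqref{eq:large}, we obtain
\[
    \expt\Big(\ind{W\leq1/4}\cdot\prod_i(1+Y_i)\Big)
    \geq1-2^{d+3}\left(\frac{8d^2}{r}\right)^{d/2}
    =1-8\left(\frac{32d^2}{r}\right)^{d/2}
    \geq1-\frac{\epsi}{3}.
\]
Multiplying by $\alpha^r\leq1$ gives the claim.
\end{proof}

Let $g$ be given by Proposition \ref{prop:search}.
We define a map
\[
    \Psi:\bits{m+(4d+2)\ell}\to\bits{m_1+\ell}\times\ldots\times\bits{m_r+\ell}.
\]
Its argument is read as a pair $(f,\xi)$, with $f$ as above and $\xi\in\bits{m+2\ell}$.
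We split $g(\xi)$ into $(x_1,\ldots,x_r)$, where $x_i\in\bits{m_i+\kappa}$, and put
\[
    \Psi(f,\xi)=\big((x_1,f_1(x_1)),\ldots,(x_r,f_r(x_r))\big).
\]
For sets $B_i$ as in Proposition \ref{prop:shrink}, the point $\Psi(f,\xi)$ belongs to $B_1\times\ldots\times B_r$ exactly when $g(\xi)\in C(f)$.
For every $f$, the number of such $\xi$ is at least
\[
    \left(\ind{C(f)\text{ is small}}\cdot\frac{|C(f)|}{q^r}-\frac{\epsi}{3}\right)2^{2\ell}.
\]
Summing over the $2^{4d\ell}$ choices of $f$, we get
\begin{equation}
\label{eq:psi}
    |\Psi^{-1}(B_1\times\ldots\times B_r)|\geq\left(\alpha^r-\frac{2\epsi}{3}\right)2^{(4d+2)\ell}.
\end{equation}

\subsection{Rows of large weight}

The assumption that the weights are at most $3\ell$ holds in the first round, but not later.
However, even in a long row we care about at most $2^\ell$ cells, and these can be told apart by short labels.
We let $\Psi$ choose the labels, and try all the indices that carry them.

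Write the elements of $\bits{b_i+\ell}$ as $(x,y,z)$, with $x\in\bits{m_i}$, $y\in\bits{\ell}$ and $z\in\bits{b_i-m_i}$.
We call $z$ the \emph{tail} of the index.
For $w\in\F_{2^{3\ell}}$, the \emph{$w$-label} of the index is the element of $\bits{m_i+\ell}$ equal to
\[
    (x,y)\quad\text{if }b_i\leq3\ell,
    \qquad\qquad
    (x+z(w),\,y)\quad\text{if }b_i>3\ell.
\]
For fixed $w$, there is exactly one index with any given $w$-label and tail.

Put $L=(4d+5)\ell$.
A string of length $b+L$ can be read as $(w,\omega,z_1,\ldots,z_r)$, where
\[
    w\in\bits{3\ell},\qquad\omega\in\bits{m+(4d+2)\ell},\qquad z_i\in\bits{b_i-m_i}.
\]
We define the $i$-th coordinate of $\Phi(w,\omega,z_1,\ldots,z_r)$ to be the index with tail $z_i$ whose $w$-label is the $i$-th coordinate of $\Psi(\omega)$.

\begin{proposition}
\label{prop:join}
The map $\Phi$ is an $r$-join of surplus $L$ for the weights $b_1,\ldots,b_r$.
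\end{proposition}
\begin{proof}
Let $\alpha$ and $A_1,\ldots,A_r$ be as in \eqref{eq:join}.
After rounding $\alpha$ up to a multiple of $2^{-\ell}$ and removing elements from the sets, we may assume that $|A_i|=\alpha2^\ell\leq2^\ell$ for all $i$.

Say that $w$ is \emph{separating} if, for every $i$, the elements of $A_i$ have distinct $w$-labels.
Distinct indices with the same tail never share a label.
Indices with different tails share a label for at most $k$ values of $w$, since these values are roots of a nonconstant polynomial of degree at most $k$.
So the fraction of elements $w$ that are not separating is at most
\[
    r\cdot2^{2\ell}\cdot k\,2^{-3\ell}\leq k^2\,2^{-\ell}\leq\epsi/3.
\]

Fix a separating $w$ and let $B_i$ be the set of $w$-labels of the elements of $A_i$.
Then $|B_i|=\alpha2^\ell$.
Whenever $\Psi(\omega)\in B_1\times\ldots\times B_r$, there are tails $z_1,\ldots,z_r$ for which $\Phi(w,\omega,z_1,\ldots,z_r)\in A_1\times\ldots\times A_r$.
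By \eqref{eq:psi},
\[
    |\Phi^{-1}(A_1\times\ldots\times A_r)|
    \geq\left(1-\frac{\epsi}{3}\right)2^{3\ell}\cdot\max\left(0,\;\alpha^r-\frac{2\epsi}{3}\right)2^{(4d+2)\ell}
    \geq(\alpha^r-\epsi)\,2^L. \qedhere
\]
\end{proof}

\subsection{Modified main construction}

Given $\gamma\in(0,1)$, take $h=\lfloor4/\gamma\rfloor+1\geq5$.
We run the construction of Section \ref{sec:main} with $r=\lceil k^{1/h}\rceil$ and the joins from Proposition \ref{prop:join}.
By Proposition \ref{prop:notColorable}, the resulting $k$-graph is not two colorable.

\subsubsection{Counting}

We have $L=(16h+5)\ell$ and $2^\ell<2048\,k^3$.
By \eqref{eq:count}, the number of edges is at most
\[
    2^{k+2+(96h^2+30h+3)\ell}=O(k^c\,2^k),\qquad\text{where } c=288h^2+90h+9.
\]

Fewer than $2k$ joins are used, and their weights depend only on $k$ and $h$.
In the preprocessing we construct the fields and find the polynomial $g$ for each of these joins.
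Since $4/h<\gamma$, Proposition \ref{prop:search} shows that this takes time $2^{O(k^\gamma)}$.
Every $g$ is stored on at most $4r\ell D=k^{O(1)}$ bits.
Once $g$ is known, the join is evaluated with $k^{O(1)}$ operations in fields whose elements have $O(r\ell)$ bits.
Hence the procedure from Section \ref{sec:counting} computes any edge in time $k^{O(1)}$.
This proves Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Ahle}
T.~D. Ahle, \emph{Optimal Las Vegas locality sensitive data structures}, Proc. 58th FOCS, 2017; full version arXiv:1704.02054.

\bibitem{BR}
M.~Bellare and J.~Rompel, \emph{Randomness-efficient oblivious sampling}, Proc. 35th FOCS, 1994, 276--287.

\bibitem{Erd1964}
P.~Erd\H{o}s, \emph{On a combinatorial problem. II}, Acta Math. Acad. Sci. Hungar. \textbf{15} (1964), 445--447.

\bibitem{Gebauer13}
H.~Gebauer, \emph{On the construction of 3-chromatic hypergraphs with few edges}, J. Combin. Theory Ser. A \textbf{120} (2013), 1483--1490.

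\bibitem{GMRTV}
P.~Gopalan, R.~Meka, O.~Reingold, L.~Trevisan, and S.~Vadhan, \emph{Better pseudorandom generators from milder pseudorandom restrictions}, Proc. 53rd FOCS, 2012; arXiv:1210.0049.

\bibitem{GY}
P.~Gopalan and A.~Yehudayoff, \emph{Inequalities and tail bounds for elementary symmetric polynomials with applications}, arXiv:1402.3543, 2014.

\bibitem{Kozik21}
J.~Kozik, \emph{Improving Gebauer's construction of 3-chromatic hypergraphs with few edges}, Proc. 48th ICALP, LIPIcs \textbf{198}, 2021, 89:1--89:9; arXiv:2102.11674.

\bibitem{llsz}
N.~Linial, M.~Luby, M.~Saks, and D.~Zuckerman, \emph{Efficient construction of a small hitting set for combinatorial rectangles in high dimension}, Combinatorica \textbf{17} (1997), 215--234.

\bibitem{NSS}
M.~Naor, L.~J. Schulman, and A.~Srinivasan, \emph{Splitters and near-optimal derandomization}, Proc. 36th FOCS, 1995, 182--191.

\bibitem{Nisan}
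N.~Nisan, \emph{Pseudorandom generators for space-bounded computation}, Combinatorica \textbf{12} (1992), 449--461.

\bibitem{RS}
J.~Radhakrishnan and A.~Srinivasan, \emph{Improved bounds and algorithms for hypergraph 2-coloring}, Random Structures Algorithms \textbf{16} (2000), 4--32.

\bibitem{RynKozik}
G.~Ryn and J.~Kozik, \emph{Property B for random non-uniform hypergraphs}, arXiv:2610.07379, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:moment}}
\label{app:moment}
\begin{proof}
Let $X=\sum_iZ_i$ and $U_i=Z_i-\expt(Z_i)$.
For every integer $a\geq2$ we have $|\expt(U_i^a)|\leq\expt(U_i^2)\leq\expt(Z_i)$.
Expand the $t$-th moment of $\sum_iU_i$ into terms $\expt(U_{i_1}\cdots U_{i_t})$, and group them by the partition of $[t]$ that records which of $i_1,\ldots,i_t$ are equal.
By $t$-wise independence, every term factors over the classes of its partition.
It vanishes if some class is a singleton.
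Any other partition has $j\leq t/2$ classes, and its terms contribute at most $\expt(X)^j\leq\nu^{t/2}$ in total.
There are at most $t^t$ partitions.
\end{proof}

\section{Proof of Lemma \ref{lem:product}}
\label{app:product}
\begin{proof}
If $W=0$, both sides equal $1$.
Otherwise let $\beta=|\sum_iy_i|/W^{1/2}$.
For every complex $\zeta$ with $|\zeta|=W^{-1/2}$,
\[
    \Big|\prod_i(1+\zeta y_i)\Big|^2
    =\prod_i\big(1+2\,\mathrm{Re}(\zeta)\,y_i+|\zeta|^2y_i^2\big)
    \leq\exp\big(2\beta+1-\beta^2\big)\leq\eul^2.
\]
The number $S_j(y)$ is the coefficient of $\zeta^j$ in $\prod_i(1+\zeta y_i)$, so Cauchy's estimate gives $|S_j(y)|\leq\eul\,W^{j/2}$ for all $j\geq0$.
If $W\leq1/4$, then
\[
    \Big|\prod_i(1+y_i)-\sum_{j<t}S_j(y)\Big|\leq\sum_{j\geq t}\eul\,W^{j/2}\leq2\eul\,W^{t/2}\leq2^{t+3}\,W^{t/2}.
\]
If $W>1/4$, then $W^{j/2}\leq2^{t-j}\,W^{t/2}$ for $j<t$, and therefore
\[
    \sum_{j<t}S_j(y)\leq\eul\,2^{t+1}\,W^{t/2}\leq2^{t+3}\,W^{t/2}.
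\]
The claimed inequality follows in both cases.
\end{proof}

\end{document}
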